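# Inverse problems for the equation of state of a gas with non-monotone pair interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the recovery of the pair potential of a classical gas from its equation of state. Keller and Zumino showed in 1959 that, for a potential with an attractive well, the second virial coefficient determines only the repulsive wall and the width of the well. A whole function is left undetermined. Using first- and second-order linearization at zero density, we prove that the third virial coefficient removes this ambiguity whenever the bottom of the well is a nondegenerate minimum, is flat, or touches the core. No regularity is needed away from the bottom. For exponentially decaying soft-core potentials of arbitrary shape, we prove that the full virial series determines every repulsive potential and a generic sign-changing one, and that finitely many coefficients do not suffice.

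## 1 Introduction

This paper asks whether the thermodynamics of a gas determines the force between its molecules. Consider identical classical particles in $\mathbb R^3$ with energy $\sum_{i<j}\phi(|x_i-x_j|)$. We identify functions of $r>0$ with radial functions on $\mathbb R^3$, and intervals of radii with spherical shells. The volume of a set is written $|\cdot|$. Let $\beta$ be the inverse temperature, $\rho$ the density and $P$ the pressure. At low density the equation of state is

$$
Z(\rho,\beta):=\frac{\beta P}{\rho}=1+\sum_{N\ge2}B_N(\beta)\rho^{N-1}. \tag{1.1}
$$

In terms of the Mayer function $f_\beta:=e^{-\beta\phi}-1$, the virial coefficients are

$$
B_N(\beta)=-\frac{N-1}{N!}\sum_{\mathcal G}\int\prod_{\{i,j\}\in\mathcal G}f_\beta(x_i-x_j)\,dx_2\cdots dx_N,\qquad x_1=0. \tag{1.2}
$$

The sum runs over the 2-connected graphs on $\{1,\dots,N\}$, and over the single edge when $N=2$. If $\phi$ satisfies (a) below and is stable, meaning that the energy of $N$ particles is at least $-CN$, then (1.1) converges for small $\rho$ [10, 15]. Our proofs use only (1.2), so we do not assume stability.

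Measurements of $Z$ are among the oldest sources of information on $\phi$ [11]. The basic mathematical result is due to Keller and Zumino [8]; see also Frisch and Helfand [4]. The coefficient $B_2$ sees only the volumes of the level sets of $\phi$. It therefore determines a monotone potential, but not a potential with a well, such as that of a noble gas; see [2] for a recent discussion. In practice the ambiguity is avoided by postulating an analytic formula for $\phi$, or by adding transport, scattering or spectroscopic data [11]. The coefficient $B_3$ serves mainly to test pairwise additivity [13]. Henderson's uniqueness theorem [5, 6] allows non-monotone potentials, but its datum is the pair correlation function, which is a microscopic quantity.

Our objective is to decide whether the equation of state by itself removes the Keller–Zumino ambiguity. We know of no earlier uniqueness theorem for non-monotone potentials from these data outside parametric or analytic classes. Theorem 2.5 shows that $B_2$ and $B_3$ suffice.

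**Soft-core potentials.** Effective interactions between penetrable particles have at most a mild singularity at the origin, and need not have a single well. For them we linearize in $\beta$ as well as in $\rho$. Theorem 3.2 then gives uniqueness with no monotonicity assumption.

Section 2 treats single-well potentials and Section 3 treats soft-core potentials. Section 4 lists what remains open. In all that follows,

$$
\text{(a)}\quad \phi:(0,\infty)\to(-\infty,+\infty]\ \text{ is measurable and bounded below, and }\int_{\mathbb R^3}\min(1,|\phi|)\,dx<\infty .
$$

Potentials that agree almost everywhere are identified. A tilde marks quantities that belong to a second potential $\tilde\phi$. An equality $B_N=\tilde B_N$ is only required on some nonempty open interval of temperatures. By Lemma A.1 it then holds for all $\beta>0$.

## 2 Inverse problems in the single-well regime

We call $\phi$ a *single-well potential* if it satisfies (a) and

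(b) $\phi$ is non-increasing on $(0,r_0)$ and non-decreasing on $(r_0,\infty)$ for some $r_0>0$, it is positive near $r=0$, and $\operatorname{ess\,inf}\phi=-\varepsilon<0$.

Hard cores and jumps are allowed. By (a), $\phi\le0$ on $(r_0,\infty)$ and $\phi\to0$ at infinity. We use the lower semicontinuous representative. Then

$$
\{\phi\le E\}=[a(E),b(E)]\quad(-\varepsilon\le E<0),\qquad \{\phi>E\}=(0,a(E))\quad(E\ge0).
$$

The function $a$ is non-increasing, $b$ is non-decreasing, and both are right-continuous. Together they determine $\phi$. We call $\sigma:=a(0)>0$ the core radius and $S:=[a(-\varepsilon),b(-\varepsilon)]$ the bottom of the well. We treat three kinds of bottom:

- **(B1)** $S=\{r_0\}$, $\phi$ is $C^4$ near $r_0$, and $\phi''(r_0)>0$.
- **(B2)** $S$ has positive length.
- **(B3)** $S$ touches the core, that is, $a(-\varepsilon)=\sigma$.

The Lennard-Jones and Kihara potentials satisfy (B1), the square well satisfies (B2), and the Sutherland potential satisfies (B3).

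**Inverse Problem:** *Determine a single-well potential $\phi$ from $Z(\rho,\beta)$, given for small $\rho$ and for $\beta$ in an open interval.*

We follow the scheme that Lai, Ren and Zhou [9] used for photoacoustic imaging with nonlinear absorption, which builds on Isakov's linearization method [7]. The nonlinear data are differentiated twice at the trivial state. The first derivative gives a problem whose solution is known. The second gives an equation in which the remaining unknown acts as a source, and this is solved by absorbing a term of relative size $\Pi<1$. Here the trivial state is the vacuum, and the absorption is carried out one energy layer at a time. The outcome resembles Colin de Verdière's theorem [3], in which a second semiclassical invariant completes the width of a quantum well.

### 2.1 $1^{st}$-order linearization to recover the wall and the width

For $E\in\mathbb R$ set $\chi_E:=\mathbf 1_{\{\phi\le E\}}-\mathbf 1_{\{0\le E\}}$. Thus $\chi_E=0$ for $E<-\varepsilon$, $\chi_E=\mathbf 1_{[a(E),b(E)]}$ for $-\varepsilon\le E<0$, and $\chi_E=-\mathbf 1_{(0,a(E))}$ for $E\ge0$. Moreover,

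$$
f_\beta=\beta\int_{\mathbb R}e^{-\beta E}\chi_E\,dE. \tag{2.1}
$$

The first-order datum is therefore

$$
\partial_\rho Z|_{\rho=0}=B_2(\beta)=-\frac\beta2\int_{\mathbb R}e^{-\beta E}v(E)\,dE,\qquad v(E):=\int_{\mathbb R^3}\chi_E\,dx. \tag{2.2}
$$

**Proposition 2.1** (Keller–Zumino [8]). *Two single-well potentials satisfy $B_2=\tilde B_2$ if and only if $\varepsilon=\tilde\varepsilon$, $a=\tilde a$ on $[0,\infty)$, and $b^3-a^3=\tilde b^3-\tilde a^3$ on $[-\varepsilon,0)$.*

*Proof.* The Laplace transform is injective and $v$ is right-continuous, so $B_2=\tilde B_2$ is equivalent to $v=\tilde v$. The function $v$ vanishes for $E<-\varepsilon$. It equals $\frac{4\pi}3(b^3-a^3)$ on $[-\varepsilon,0)$, where it is positive for $E>-\varepsilon$. It equals $-\frac{4\pi}3a^3$ on $[0,\infty)$. ∎

When $B_2=\tilde B_2$, the only remaining unknown is the right-continuous function

$$
\eta(E):=\tfrac{4\pi}{3}\big(\tilde a^3-a^3\big)(E)=\tfrac{4\pi}{3}\big(\tilde b^3-b^3\big)(E),\qquad -\varepsilon\le E<0 .
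$$

Let $A_E$ be the shell between the radii $a(E)$ and $\tilde a(E)$, and let $C_E$ be the shell between $b(E)$ and $\tilde b(E)$. Then, almost everywhere in $\mathbb R^3$,

$$
\chi_E-\tilde\chi_E=\operatorname{sgn}\eta(E)\,(\mathbf 1_{A_E}-\mathbf 1_{C_E}),\qquad |A_E|=|C_E|=|\eta(E)|. \tag{2.3}
$$

**Remark 2.2.** The coefficient $B_2$ puts no restriction on $\eta$, as long as $\tilde a$ and $\tilde b$ stay monotone. For the Lennard-Jones potential, every $\eta$ with fixed compact support in $(-\varepsilon,0)$ and small $C^1$ norm occurs.

### 2.2 $2^{nd}$-order linearization to recover the position of the well

For radial functions define the symmetric trilinear form $T(g_1,g_2,g_3):=\int_{\mathbb R^3}g_1\,(g_2*g_3)\,dx$. In bipolar coordinates,

$$
(g_2*g_3)(r)=\frac{2\pi}{r}\iint_{|p-q|<r<p+q}g_2(p)g_3(q)\,pq\,dp\,dq. \tag{2.4}
$$

By (1.2) and (2.1), the second-order datum is

$$
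\tfrac12\partial_\rho^2Z|_{\rho=0}=B_3(\beta)=-\tfrac13T(f_\beta,f_\beta,f_\beta)=-\frac{\beta^3}{3}\int_{\mathbb R}e^{-\beta E}w(E)\,dE, \tag{2.5}
$$

where

$$
w(E):=\iint T(\chi_{E_1},\chi_{E_2},\chi_{E-E_1-E_2})\,dE_1\,dE_2 .
$$

Hence $B_3=\tilde B_3$ implies $w=\tilde w$ almost everywhere. We first locate the bottom.

**Lemma 2.3.** *Let $\phi,\tilde\phi$ be single-well potentials with $B_2=\tilde B_2$ and $B_3=\tilde B_3$. Then $S=\tilde S$. If $S$ is a point, then $\eta=0$ on $[-\varepsilon,-\varepsilon+\lambda)$ for some $\lambda>0$.*

*Proof.* By Proposition 2.1, $|S|=|\tilde S|$. For $0<t<\varepsilon$, only energies in $[-\varepsilon,-\varepsilon+t]$ contribute to $w(-3\varepsilon+t)$.

Suppose that $|S|>0$. Since $\mathbf 1_S\le\chi_E\le\chi_{-\varepsilon+t}$ at these energies, and $\chi_{-\varepsilon+t}\downarrow\mathbf 1_S$ as $t\downarrow0$,

$$
w(-3\varepsilon+t)=\tfrac{t^2}{2}\big(T(\mathbf 1_S,\mathbf 1_S,\mathbf 1_S)+o(1)\big).
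$$

The same holds for $\tilde S$. By Lemma B.1, a shell is determined by its volume and this value of $T$. Hence $S=\tilde S$.

Now suppose that $S=\{r_0\}$ and $\tilde S=\{\tilde r_0\}$. Choose $\lambda<\varepsilon$ so small that $\{\phi\le-\varepsilon+\lambda\}\subset(\frac34r_0,\frac54r_0)$, and likewise for $\tilde\phi$. Any three lengths in such an interval satisfy the triangle inequalities, so the integral in (2.4) factorizes. With $m(t):=\frac12(b^2-a^2)(-\varepsilon+t)$ we obtain

$$
w(-3\varepsilon+t)=8\pi^2(m*m*m)(t),\qquad 0<t<\lambda,
$$

where $*$ now denotes convolution on the half-line. The same formula holds for $\tilde w$. Therefore

$$
(m-\tilde m)*(m*m+m*\tilde m+\tilde m*\tilde m)=0\quad\text{a.e. on }(0,\lambda).
$$

Titchmarsh's theorem [16] states that if $g_1,g_2\in L^1(0,\lambda)$ and $g_1*g_2=0$ a.e. on $(0,\lambda)$, then each $g_j$ vanishes a.e. on an interval $(0,\lambda_j)$, with $\lambda_1+\lambda_2\ge\lambda$. Our second factor is positive on $(0,\lambda)$. So $m=\tilde m$ a.e. on $(0,\lambda)$.

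If $b^3-a^3>0$ is held fixed, then $\frac{d}{da}(b^2-a^2)=2a(a/b-1)<0$. Thus $m=\tilde m$ forces $a=\tilde a$. Right-continuity gives $\eta=0$ on $[-\varepsilon,-\varepsilon+\lambda)$, and in particular $S=\tilde S$. ∎

Higher in the well the integral no longer factorizes, because a long bond may fail to close a triangle with two short ones. We need an estimate that holds through this transition.

Suppose that $B_2=\tilde B_2$, that $S=\tilde S$, and that $\eta=0$ on $[-\varepsilon,e)$ for some $e\in[-\varepsilon,0)$. Put

$$
e':=\tfrac12(e-\varepsilon),\qquad r_-:=a(e'),\qquad r_+:=b(e').
$$

Then $\eta(e')=0$, so by monotonicity

$$
A_E\subset[\sigma,r_-],\qquad C_E\subset[r_+,\infty)\qquad(e\le E<0). \tag{2.6}
$$

For $0<\lambda<|e|$ and $|x|=r$, define a finite measure on $(-\infty,\lambda)$, carried by $[0,\lambda)$, by

$$
\nu_r(J):=\frac13\sum_{(\phi_1,\phi_2)}\big|\{y\in\mathbb R^3:\ \phi_1(y)+\phi_2(x-y)+2\varepsilon\in J\}\big| .
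$$

The sum runs over the pairs $(\phi,\phi)$, $(\phi,\tilde\phi)$ and $(\tilde\phi,\tilde\phi)$. We write $\|\cdot\|$ for the total variation on $(-\infty,\lambda)$ and $\delta_0$ for the Dirac mass.

**Lemma 2.4.** *In this setting, assume either (B2), or (B1) and $e>-\varepsilon$. Let $k_r:=\nu_r$ in the first case, and let $k_r$ be the distributional derivative of $\nu_r$ in the second. There are constants $c_->c_+\ge0$ and a continuous function $h\ge c_-$ on $[\sigma,r_-]$, all independent of $\lambda$, such that as $\lambda\to0$,*

$$
\sup_{\sigma\le r\le r_-}\|k_r-h(r)\delta_0\|=o(1),\qquad \sup_{r\ge r_+}\|k_r\|\le c_++o(1).
$$

The proof is in Appendix B. We can now remove the ambiguity.

**Theorem 2.5.** *Let $\phi$ and $\tilde\phi$ be single-well potentials, and let $\phi$ satisfy one of (B1), (B2), (B3). If $B_2=\tilde B_2$ and $B_3=\tilde B_3$, then $\phi=\tilde\phi$.*

*Proof.* By Proposition 2.1 it suffices to show that $\eta=0$. By Lemma 2.3, $S=\tilde S$.

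In case (B3), for $-\varepsilon\le E<0$ we have $\sigma=\tilde a(0)\le\tilde a(E)\le\tilde a(-\varepsilon)=\sigma$. The same holds for $a$, so $\eta=0$.

In the other two cases let

$$
e:=\sup\{E\in[-\varepsilon,0]:\ \eta=0\text{ on }[-\varepsilon,E)\},
$$

and suppose that $e<0$. In case (B1), Lemma 2.3 gives $e>-\varepsilon$. So Lemma 2.4 applies. Let $0<\lambda<|e|$.

**(1). The source equation.** Let $\chi^1,\chi^2$ be the families $\chi$ that belong to $\phi_1,\phi_2$. By the symmetry of $T$,

$$
(w-\tilde w)(E)=\sum_{(\phi_1,\phi_2)}\iint T\big(\chi_{E_1}-\tilde\chi_{E_1},\ \chi^1_{E_2},\ \chi^2_{E_3}\big)\,dE_1\,dE_2,\qquad E_3=E-E_1-E_2 .
$$

Take $E=e-2\varepsilon+t$ with $t<\lambda$. The integrand vanishes unless $E_1=e+s$ with $s\ge0$, and $E_2,E_3\ge-\varepsilon$. Hence $s\le t$, and $E_2,E_3\le-\varepsilon+t<0$. In this range $\chi^1_{E_2}$ and $\chi^2_{E_3}$ are indicators of sublevel sets, and

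$$
\int\chi^1_{E_2}(y)\,\chi^2_{E_3}(x-y)\,dE_2=(t-s-\tau)_+,\qquad \tau=\phi_1(y)+\phi_2(x-y)+2\varepsilon .
$$

Since $w=\tilde w$, for almost every $t<\lambda$ we have

$$
\int_0^\lambda\!\!\int_{\mathbb R^3}(\chi_{e+s}-\tilde\chi_{e+s})(x)\int(t-s-\tau)_+\,\nu_{|x|}(d\tau)\,dx\,ds=0 .
$$

Let $\psi\in C_c^\infty((-\infty,\lambda))$. Multiply by $\psi''(t)$ in case (B2), or by $-\psi'''(t)$ in case (B1), and integrate in $t$. This gives

$$
\int_0^\lambda\!\!\int_{\mathbb R^3}(\chi_{e+s}-\tilde\chi_{e+s})(x)\int\psi(s+\tau)\,k_{|x|}(d\tau)\,dx\,ds=0. \tag{2.7}
$$

**(2). Absorption.** Let $|\psi|\le1$ and insert (2.3) into (2.7). By (2.6), the first estimate of Lemma 2.4 applies on $A_{e+s}$ and the second applies on $C_{e+s}$. Both shells have volume $|\eta(e+s)|$. Therefore

$$
\left|\int_0^\lambda\psi(s)\operatorname{sgn}\eta(e+s)\int_{A_{e+s}}h\,dx\,ds\right|\le\big(c_++o(1)\big)\int_0^\lambda|\eta(e+s)|\,ds,
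$$

with $o(1)$ independent of $\psi$. Take the supremum over $\psi$ and use $h\ge c_-$. We obtain

$$
\|\eta\|_{L^1(e,e+\lambda)}\le\big(\Pi+o(1)\big)\|\eta\|_{L^1(e,e+\lambda)},\qquad \Pi:=c_+/c_-<1 .
$$

The norm is finite because $e+\lambda<0$. Hence, for small $\lambda$, $\eta=0$ a.e. on $(e,e+\lambda)$. By right-continuity $\eta=0$ on $[e,e+\lambda)$, which contradicts the definition of $e$. ∎

**Remark 2.6.** No condition is placed on the bottom of $\tilde\phi$. Neither potential needs to be continuous away from the bottom, and they need not be close to each other. By Remark 2.2, $B_3$ cannot be omitted.

### 2.3 A result on corresponding states

Two gases obey the *law of corresponding states* if $\tilde Z(\rho,\beta)=Z(\ell^3\rho,\gamma\beta)$ for some constants $\ell,\gamma>0$. The law holds when the potentials differ only in their scales of length and energy [14]. Keller and Zumino also took up the converse [8], but any argument based on $B_2$ alone is subject to Remark 2.2.

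**Corollary 2.7.** *Let $\phi,\tilde\phi$ be as in Theorem 2.5, without the assumption on $B_2$ and $B_3$. If the law of corresponding states holds through order $\rho^2$ on an open interval of temperatures, then $\tilde\phi(r)=\gamma\,\phi(r/\ell)$.*

*Proof.* The potential $\gamma\phi(\cdot/\ell)$ has the same kind of bottom as $\phi$. By (1.2), its virial coefficients are $\ell^{3(N-1)}B_N(\gamma\beta)$. For $N=2,3$ these equal $\tilde B_N(\beta)$, so Theorem 2.5 applies. ∎

## 3 Inverse problems in the soft-core regime

We now drop the shape condition (b). In addition to (a), we assume

$$
\text{(c)}\quad \phi\in L^2(\mathbb R^3),\qquad e^{c|x|}\phi\in L^1(\mathbb R^3)\ \text{ for some }c>0 .
$$

This includes all bounded potentials of finite range and the repulsive Yukawa potential. The Fourier transform of $\phi$ is $F(|\xi|)$, where

$$
F(k):=\int_{\mathbb R^3}\phi(x)\,\frac{\sin(k|x|)}{k|x|}\,dx .
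$$

The function $F$ is even and real-analytic on $\mathbb R$, and tends to zero at infinity.

**Inverse Problem:** *Determine a potential satisfying (a) and (c) from the coefficients $B_N$, $N\ge2$.*

### 3.1 The reconstruction of $\phi$

We linearize each $B_N$ at $\beta=0$. The leading term is the ring diagram of Montroll and Mayer [12]. Its dominance at high temperature is well known for bounded potentials; see for instance [1].

**Lemma 3.1.** *Under (a) and (c), $\lim_{\beta\downarrow0}\beta^{-1}B_2=\frac12F(0)$, and for $N\ge3$,*

$$
\lim_{\beta\downarrow0}\beta^{-N}B_N(\beta)=\frac{(-1)^{N+1}(N-1)}{2N(2\pi)^3}\int_{\mathbb R^3}F(|\xi|)^N\,d\xi .
$$

*Proof.* For $0<\beta\le1$ we have $|f_\beta|\le C$ and $|f_\beta|\le C\beta|\phi|$. Also $f_\beta/\beta\to-\phi$ and $f_\beta\to0$ almost everywhere. Dominated convergence settles $N=2$.

A 2-connected graph on $N\ge3$ vertices has a connected spanning subgraph with exactly $N$ edges. This subgraph is a cycle with trees attached. By Young's inequality, the product of $|\phi|$ over its edges has integral at most $\|\phi\|_2^2\|\phi\|_1^{N-2}$. So dominated convergence applies to each term of $\beta^{-N}B_N$, and graphs with more than $N$ edges contribute zero.

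The remaining graphs are the $(N-1)!/2$ cycles. Each integral tends to $(-1)^N\phi^{*N}(0)=(-1)^N(2\pi)^{-3}\int F^N\,d\xi$. ∎

Consider the condition

$$
F(0)\ne0,\qquad F''(0)\ne0,\qquad F'(k)\ne0\ \text{ whenever }k>0\text{ and }F(k)=F(0). \tag{3.1}
$$

**Theorem 3.2.** *Let $\phi$ and $\tilde\phi$ satisfy (a) and (c), and let $B_N=\tilde B_N$ for all $N\ge2$. If $\phi\ge0$, or if $\phi$ satisfies (3.1), then $\phi=\tilde\phi$.*

*Proof.* If $\phi=0$, then Lemma 3.1 with $N=4$ gives $\tilde F=0$. If $\phi\ge0$ and $\phi\ne0$, then $F(0)>0$, $F''(0)=-\frac13\int|x|^2\phi\,dx<0$, and $F(k)<F(0)$ for $k>0$. So we may assume (3.1).

**(1). The distribution of $F$.** By Lemma 3.1, $F(0)=\tilde F(0)=:s_0\neq0$. Let $\mu$ be the image of Lebesgue measure on $\mathbb R^3$ under $\xi\mapsto F(|\xi|)$. The measure $s^4\mu(ds)$ is finite and compactly supported, and Lemma 3.1 gives all its moments. Hence $\mu=\tilde\mu$ on $\mathbb R\setminus\{0\}$.

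The equation $F(k)=s_0$ has finitely many roots $k\ge0$, and the positive ones are simple. Near $s_0$, the measure $\mu$ therefore has the density

$$
\sum_{k>0:\ F(k)=s}\frac{4\pi k^2}{|F'(k)|}=D_0(s)+D_1(s). \tag{3.2}
$$

Here $D_0$ comes from the positive roots and is real-analytic in a full neighborhood of $s_0$. The term $D_1$ comes from the root $k=0$ and vanishes on one side of $s_0$. On the other side,

$$
D_1(s)=\Big|\frac{d}{ds}\,\frac{4\pi}{3}k(s)^3\Big|\sim C|s-s_0|^{1/2},\qquad C>0,
$$

where $k(s)$ is the inverse of $F$ on a short interval $[0,k_1)$. In particular $\mu((s_0-t,s_0+t))=O(t)$.

**(2). The function $\tilde F$ also satisfies (3.1).** If $\tilde F$ had a critical point $k>0$ with value $s_0$, then $\tilde\mu((s_0-t,s_0+t))\ge C't^{1/2}$ for small $t$ and some $C'>0$. If $\tilde F''(0)=0$, then $\tilde F(k)-s_0=O(k^4)$, and the same quantity would be at least $C't^{3/4}$. Both bounds contradict Step 1. So $\tilde\mu$ also has a density of the form (3.2).

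**(3). Separation of the root $k=0$.** The function $D_1-\tilde D_1=\tilde D_0-D_0$ is analytic near $s_0$. If $D_1$ and $\tilde D_1$ were carried by opposite sides of $s_0$, this function would have a square-root singularity. So they are carried by the same side. Their difference then vanishes on the other side, and by analyticity it vanishes identically.

Integrating from $s_0$ gives $k(s)=\tilde k(s)$. Thus $F=\tilde F$ near $k=0$, and by analyticity everywhere. Hence $\phi=\tilde\phi$. ∎

**Remark 3.3.** Condition (3.1) is generic in the following sense. Let $\phi$ satisfy (a) and (c), and let $g$ be the Gaussian with Fourier transform $e^{-k^2}$. Then $\phi+tg$ satisfies (3.1) for all but countably many $t\in\mathbb R$. Indeed, each of the first two conditions excludes one value of $t$. For the third, write $F_t=F+te^{-k^2}$. Then

$$
F_t(k)-F_t(0)=(1-e^{-k^2})(H(k)-t),\qquad H(k):=\frac{F(k)-F(0)}{1-e^{-k^2}} .
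$$

So the third condition fails only when $t$ is a critical value of the analytic function $H$ on $(0,\infty)$.

### 3.2 Non-uniqueness from finitely many coefficients

The next result shows that Theorem 3.2 needs infinitely many coefficients, and that Theorem 2.5 needs a restriction on the number of wells.

**Proposition 3.4.** *For every $N\ge2$ there are two distinct potentials with the same $B_2,\dots,B_N$ at all temperatures. They can be chosen bounded, nonnegative and of finite range. They can also be chosen with a hard core and finitely many square wells.*

*Proof.* Let $A=\bigcup_{j=1}^M[p_{2j-1},p_{2j}]$ with $1<p_1<\dots<p_{2M}<2$. For the first claim take $\phi=\mathbf 1_A$. For the second take $\phi=+\infty$ on $(0,1)$ and $\phi=-\mathbf 1_A$ on $[1,\infty)$.

By (1.2), $B_n$ is a polynomial of degree at most $n(n-1)/2$ in $e^{-\beta}$ or $e^{\beta}$, respectively. Its coefficients are continuous in $(p_1,\dots,p_{2M})$. For $n\le N$ there are at most $N^3$ coefficients in total. If $2M>N^3$, invariance of domain shows that the map from the radii to these coefficients is not injective. ∎

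## 4 Concluding remarks

The first two corrections to the ideal gas law determine a single-well pair potential whose bottom satisfies (B1), (B2) or (B3). For these potentials the ambiguity found by Keller and Zumino is a feature of $B_2$ alone, and the equation of state does not share it. For soft-core potentials, the full virial series gives uniqueness for every repulsive potential and for generic ones of changing sign.

We have not proved uniqueness for every potential satisfying (a). Three cases remain open:

- single wells with a degenerate minimum, or with a corner away from the core, for which Lemma 2.4 is not available;
- potentials with several wells or barriers that fail (c), such as those with a hard core;
- sign-changing soft-core potentials that fail (3.1).

Our results concern the classical, pairwise additive model with exact data. In a real gas, three-body forces and quantum effects also contribute to $B_3$. Both (2.2) and (2.5) require the inversion of a Laplace transform, and we make no claim about stability.

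## A Appendix: Basic properties of the virial coefficients

**Lemma A.1.** *Under (a), each $B_N$ is well defined and holomorphic in $\operatorname{Re}\beta>0$. The integrals in (2.2) and (2.5) converge absolutely for every $\beta>0$.*

*Proof.* On compact subsets of the half-plane, $|f_\beta|\le C\min(1,|\phi|)$. In each graph of (1.2), use this bound on the edges of a spanning tree and the bound $C$ on the other edges. This gives an integrable majorant, and holomorphy follows.

For fixed $x$, the function $E\mapsto\chi_E(x)$ does not change sign. Hence $\beta\int e^{-\beta E}|\chi_E(x)|\,dE=|f_\beta(x)|$ for $\beta>0$. Tonelli's theorem gives the last assertion. ∎

## B Appendix: Estimates for the two-bond kernel

**Lemma B.1.** *Let $S=\{p\le|x|\le q\}$ with $0<p<q$. The continuous function $h=\mathbf 1_S*\mathbf 1_S$ is strictly decreasing on $(0,2q)$ and vanishes beyond. Among shells of a given volume, $T(\mathbf 1_S,\mathbf 1_S,\mathbf 1_S)$ is a strictly decreasing function of $p$.*

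*Proof.* Let $V_{pq}(r)$ be the volume of the intersection of two balls with radii $p$ and $q$ whose centers are a distance $r$ apart. Then $h=V_{pp}-2V_{pq}+V_{qq}$. The derivative of $V_{pq}$ is minus the area of the disc bounded by the circle in which the two spheres meet:

$$
V_{pq}'(r)=-\pi\,(Y_{pq})_+,\qquad Y_{pq}=\frac{p^2+q^2}{2}-\frac{r^2}{4}-\frac{(p^2-q^2)^2}{4r^2}.
$$

We have $2Y_{pq}<Y_{pp}+Y_{qq}$, and $Y_{qq}>0$ for $r<2q$. Hence $2(Y_{pq})_+<(Y_{pp})_++(Y_{qq})_+$, which means that $h'<0$ on $(0,2q)$.

Now move the shell outward at fixed volume, with $\frac{4\pi}3p^3$ as the parameter. An increment $\Delta$ removes a layer of volume $\Delta$ at radius $p$ and adds one at radius $q$. The terms of $T$ that are at least quadratic in this change are $O(\Delta^2)$. So the derivative of $T(\mathbf 1_S,\mathbf 1_S,\mathbf 1_S)$ is $3(h(q)-h(p))<0$. ∎

*Proof of Lemma 2.4.* **(1). Case (B2).** Let $h=\mathbf 1_S*\mathbf 1_S$. Since $S=\tilde S$, we have $\nu_r(\{0\})=h(r)$. By Proposition 2.1, the sets $\{-\varepsilon<\phi<-\varepsilon+\lambda\}$ and $\{-\varepsilon<\tilde\phi<-\varepsilon+\lambda\}$ have the same volume. Therefore, uniformly in $r$,

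$$
\|\nu_r-h(r)\delta_0\|\le2\,\big|\{-\varepsilon<\phi<-\varepsilon+\lambda\}\big|=o(1).
$$

Since $r_-\le a(-\varepsilon)<b(-\varepsilon)\le r_+$, Lemma B.1 gives the claim with $c_-=h(a(-\varepsilon))$ and $c_+=h(b(-\varepsilon))$.

**(2). Case (B1).** Since $e'>-\varepsilon$, we have $r_-<r_0<r_+$. For $\lambda<e+\varepsilon$, the two potentials have the same sublevel sets below $-\varepsilon+\lambda$, so the three terms in $\nu_r$ coincide. For small $\lambda$ these sublevel sets lie in an interval around $r_0$ of length less than $\sigma$. By (2.4), for $r\ge\sigma$,

$$
\nu_r(J)=\frac{2\pi}{r}\iint\mathbf 1_{\{\phi(p)+\phi(q)+2\varepsilon\in J\}}\,\mathbf 1_{\{p+q>r\}}\,pq\,dp\,dq .
$$

Write $p=r_0+u+z$ and $q=r_0+u-z$. Taylor's formula gives

$$
\phi(p)+\phi(q)+2\varepsilon=u^2\alpha_1(u)+z^2\alpha_2(u,z),
$$

where

$$
\alpha_1=2\int_0^1(1-t)\,\phi''(r_0+tu)\,dt,\qquad \alpha_2=\int_{-1}^1(1-|t|)\,\phi''(r_0+u+tz)\,dt .
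$$

Both functions are $C^2$ and positive near the origin. So $y=(u\sqrt{\alpha_1},z\sqrt{\alpha_2})$ is a $C^2$ coordinate system there.

In these coordinates the energy is $|y|^2$, and $2\pi pq\,dp\,dq=G(y)\,dy$ with $G\in C^1$ and $G(0)>0$. The sum $p+q=2r_0+2u$ is an increasing function of $y_1$ alone. The constraint $p+q>r$ thus becomes $y_1>y_*$, for some $y_*=y_*(r)\in[-\infty,\infty]$. In polar coordinates, $\nu_r$ has the density

$$
\frac1{2r}\int_0^{2\pi}G(\sqrt\tau\cos\theta,\sqrt\tau\sin\theta)\,\mathbf 1_{\{\sqrt\tau\cos\theta>y_*\}}\,d\theta,\qquad 0<\tau<\lambda,
$$

and density zero for $\tau<0$.

Put $c_0:=\pi G(0)$ and fix $\theta$. On $(0,\lambda)$ the first factor equals $G(0)+O(\sqrt\lambda)$ and has variation $O(\sqrt\lambda)$. The indicator, extended by zero to $\tau<0$, has at most one jump if $\cos\theta>0$ and at most two if $\cos\theta<0$. Integrating in $\theta$, we obtain

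$$
\|k_r\|\le\frac1r\Big(\frac32c_0+O(\sqrt\lambda)\Big),\qquad r\ge\sigma. \tag{B.1}
$$

For small $\lambda$ we have $p,q>\frac34r_0$. So for $r\le\frac32r_0$ the indicator equals one on $(0,\lambda)$, and

$$
\Big\|k_r-\frac{c_0}{r}\delta_0\Big\|=O(\sqrt\lambda),\qquad \sigma\le r\le\tfrac32r_0. \tag{B.2}
$$

Using (B.2) on $[r_0,\frac32r_0]$ and (B.1) on $[\frac32r_0,\infty)$, we find $\|k_r\|\le c_0/r_0+O(\sqrt\lambda)$ for all $r\ge r_0$. The lemma follows with $h(r)=c_0/r$, $c_-=c_0/r_-$ and $c_+=c_0/r_0$. ∎
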